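\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\ot}{\overline{\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sb}{\overline{\mathbb{S}}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\gap}{\leq_{\mathrm{gap}}}
\DeclareMathOperator{\otype}{otype}

\title{Ordinal weights and the order type of the addition-free
theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rathjen, Van der Meeren and Weiermann proved that $n\geq 2$ addition-free
unary theta functions give a notation system of order type $\om_{n+1}$.
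Consequently this system is a maximal linear extension of Friedman's
gap-ordering on sequences for two labels, and for no larger number.
We give a short proof. The recursively defined order on terms is shown to be
lexicographic with respect to ordinal weights, after which both bounds follow
from Cantor normal forms. The same calculation yields the order type
$\om_{2n-1}$ of the binary theta functions.
\end{abstract}

\section{Introduction}

Friedman's gap-condition on labeled trees \cite{Simpson} is a source of
combinatorial statements that strong theories cannot prove. The link with proof
theory comes from collapsing functions, whose terms can be read as labeled
trees and whose ordering then extends gap-embeddability. One would like to know
when such an extension has the largest possible order type. If addition is
removed from the notation system, the trees become sequences. This is the
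setting of Sch\"utte and Simpson \cite{SS}.

Rathjen, Van der Meeren and Weiermann \cite{RVW} answered the question for the
system $T_n[0]$ built from the unary functions $\vt_0,\dots,\vt_{n-1}$. Put
$\om_0=1$ and $\om_{m+1}=\om^{\om_m}$. Their main theorem states that
\[
\otype(T_n[0],<)=\om_{n+1}\qquad(n\geq2).
\]
The corresponding gap-ordering has maximal order type $\om_{2n-1}$, so
maximality fails from three labels on. They also showed that a system of binary
functions does reach $\om_{2n-1}$.

In \cite{RVW} the two bounds for $T_n[0]$ have separate proofs. The lower bound
embeds an addition-free Veblen hierarchy indexed by the $\pi$-terms of
\cite{SS}, and it relies on the known order types of both systems. The upper
bound passes to a normalized subsystem and eliminates the $\vt_i$ level by
level, by means of an arithmetic of formal $4$-tuples and an auxiliary function
on ordinals. Freund \cite{FreundBH} later reconstructed the unary and the
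binary system through Bachmann--Howard fixed points. This gives new proofs that
they extend the gap-ordering and, with \cite{FreundPC}, a new computation of
the binary order type. For the failure of maximality in the unary case he
refers to \cite{RVW}, and we know of no other computation of the unary order
type. Maximal order types of related gap-orderings with ordinal labels were
found by Uftring \cite{Uftring}.

Our proof solves the recursion that defines $<$. A term of $T_n[0]$ is a word
whose letters are blocks, each with an ordinal weight. Two words are compared
first by total weight, then by last block, and then by what precedes that
block. An order of this kind is a suborder of a set of Cantor normal forms,
which gives the upper bound. Appending a block preserves it, which gives the
lower bound. No other notation system is involved, and we do not presuppose
that $<$ is linear or well-founded. The whole proof is in
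Sections~\ref{sec:words} and~\ref{sec:main} and uses only elementary ordinal
arithmetic. The last two sections recover the statements of \cite{RVW} on
maximal linear extensions and on binary functions.

The closest precursor is Section~4.2.1 of \cite{RVW}, where terms in $\vt_1$
and $\vt_2$ are compared through a tuple of partial sums
$\om^{n_1}+\dots+\om^{n_j}$. The first two entries of our triples
\eqref{eq:triple} also correspond to the two leading coefficients of the maps
$\tau_m$ in that paper. The step added here is to break ties by the blocks
themselves. This describes the order exactly at every level, so that one
description serves for both bounds. Comparing by weight and then
lexicographically is the idea of Knuth and Bendix \cite{KB}, used with ordinal
weights by Ludwig and Waldmann \cite{LW}. The weight itself is a variant of
familiar ordinal assignments to words, such as Beklemishev's
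\cite{Beklemishev}.

\section{Preliminaries}

\subsection{Well-partial-orders and the gap-condition}

The \textbf{maximal order type} $o(X)$ of a well-partial-order $X$ is the
supremum of the order types of its linear extensions. An extension of type
$o(X)$ is called \textbf{maximal}. We write $X^*$ for the set of finite words
over $X$ and $\eps$ for the empty word. In the \textbf{Higman ordering},
$s\leq^*t$ means that $s$ is letterwise less than or equal to a subsequence of
$t$. The following is the only result we quote. It is needed only for the value
of the maximal order type in Section~\ref{sec:max}.

\begin{theorem}[Higman \cite{Higman}, de Jongh--Parikh \cite{JP},
Schmidt \cite{Schmidt}]\label{thm:higman}
If $X$ is a well-partial-order with $\om\leq o(X)<\eps_0$, then
$(X^*,\leq^*)$ is a well-partial-order and $o(X^*)=\om^{\om^{o(X)}}$.
\end{theorem}

\begin{definition}
Let $\Sb_n$ consist of the words $i_1\dots i_p$ over $\{0,\dots,n-1\}$ with
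$i_{j+1}\leq i_j+1$ for all $j<p$. Let $\Sb_n[0]$ consist of those that are
empty or begin with $0$. We write $s\gap t$ if $s$ can be selected as a
subsequence of $t$ so that every skipped letter is at least as large as the
next selected letter to its right, if there is one.
\end{definition}

This is the strong gap-condition. The weak one exempts the letters before the
first selected letter, which makes no difference on $\Sb_n[0]$.

\subsection{The unary notation system}

We recall the definitions of \cite{RVW}.

\begin{definition}
The set $T$ of terms contains $0$, with $S(0)=-1$. If $i<\om$, $\al\in T$ and
$S(\al)\leq i+1$, it contains $\vt_i\al$, with $S(\vt_i\al)=i$. Let $T_n$ be
the set of terms with all indices below $n$, and put
$T_n[i]=\{\al\in T_n:S(\al)\leq i\}$ and $\Omega_i=\vt_i0$.
\end{definition}

We identify $\vt_{i_1}\dots\vt_{i_p}0$ with the word $i_1\dots i_p$, so the
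term $0$ is written $\eps$ from now on. Then $T_n=\Sb_n$ and
$T_n[0]=\Sb_n[0]$.

\begin{definition}
The \textbf{coefficient} $k_i\al$ is obtained from $\al$ by deleting its
longest prefix of letters greater than $i$. Let $<$ be the least relation on
$T$ such that
\begin{enumerate}[label=(T\arabic*),leftmargin=*,itemsep=0ex]
\item $\eps<\al$ if $\al\neq\eps$,
\item $\vt_i\al<\vt_j\be$ if $i<j$,
\item $\vt_i\al<\vt_i\be$ if $\al<\be$ and $k_i\al<\vt_i\be$,
\item $\vt_i\al<\vt_i\be$ if $\be<\al$ and $\vt_i\al\leq k_i\be$.
\end{enumerate}
\end{definition}

The premises mention only suffixes of the terms being compared. Hence the
restriction of $<$ to $T_n$ is generated by the same clauses within $T_n$.

\section{The order type of weighted words}\label{sec:words}

Let $A$ be a linear order and let $h$ be a map from $A$ to the ordinals.

\begin{definition}\label{def:code}
For $s=a_1\dots a_p\in A^*$ put $\sigma_j=\om^{h(a_1)}+\dots+\om^{h(a_j)}$, so
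that $0=\sigma_0<\sigma_1<\dots<\sigma_p$. The \textbf{weight} and the
\textbf{code} of $s$ are
\[
w(s)=\sigma_p,\qquad
c(s)=(\sigma_p,a_p,\ \dots,\ \sigma_1,a_1,\ 0).
\]
Define $s\prec t$ if $c(s)\lex c(t)$.
\end{definition}

The entries of a code are alternately weights and letters, and the weight $0$
occurs exactly at the end. So the codes of two distinct words differ at some
position, and the first such position decides. Thus $\prec$ is a linear order,
on which $w$ is weakly increasing.

Appending a letter to a word puts two new entries in front of its code. The
next lemma describes the effect of prepending one.

\begin{lemma}\label{lem:prepend}
Let $a,b\in A$ and $s,t\in A^*$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0ex]
\item $s\prec as$.
\item If $h(a)=h(b)$ and $(s,a)\lex(t,b)$, then $as\prec bt$.
\item If $h(a)<h(b)$ and $s\prec bt$, then $as\prec bt$.
\end{enumerate}
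\end{lemma}

\begin{proof}
Put $\rho=\om^{h(a)}$. To \emph{shift} a code means to replace each of its
weights $\xi$ by $\rho+\xi$. Since this map is strictly increasing, shifting
two codes preserves the position and direction of their first difference. Now
\[
c(as)=(\rho+\sigma_p,a_p,\ \dots,\ \rho+\sigma_1,a_1,\ \rho,a,\ 0)
\]
is the shift of $c(s)$ followed by $(a,0)$.

(a) Shifting decreases no entry of $c(s)$ and increases the last one.

(b) Here $c(bt)$ is the shift of $c(t)$ followed by $(b,0)$. If $s\prec t$, the
first difference is preserved. If $s=t$, then $a<b$ decides.

(c) At its first difference from $c(s)$, the code $c(bt)$ has the larger entry,
so this position precedes its final $0$. All its other weights have the form
$\om^{h(b)}+\xi$ and absorb $\rho$. Hence $c(bt)$ agrees with its own shift up
to and including that position, and $c(as)\lex c(bt)$.
\end{proof}

For the rest of this section assume that $m\geq1$, that $A$ is a well-order of
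type at most $\om_{m+1}$, and that $h$ maps $A$ onto $\om_m$. By Cantor normal
form, $w$ then maps $A^*$ onto $\om_{m+1}$.

\subsection{Lower bound}

\begin{lemma}\label{lem:lower}
For every ordinal $\xi<\om_{m+1}$ there is a well-ordered set
$L_\xi\subseteq A^*$ of type at least $\om^\xi$ whose members all have weight
$\om\cdot\xi$.
\end{lemma}

\begin{proof}
We use induction on $\xi$, with $L_0=\{\eps\}$. For $\xi>0$ write
$\om\cdot\xi=\ga+\om^\be$, choosing $\ga=\om\cdot\de$ and $\be=1$ if
$\xi=\de+1$. As $\om\cdot\xi<\om\cdot\om_{m+1}=\om_{m+1}$, we have $\be<\om_m$.
Pick letters $a,b$ with $h(a)=0$ and $h(b)=\be$, and put
\[
L=\begin{cases}
\bigcup_{k<\om}\{sa^k:s\in L_\de\}&\text{if }\xi=\de+1,\\
\bigcup\{L_\de:\ga\leq\om\cdot\de<\om\cdot\xi\}&\text{if $\xi$ is a limit.}
\end{cases}
\]
The pieces of either union have increasing weights, so $L$ is their ordered sum
and has type at least $\om^\xi$. Every $s\in L$ satisfies
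$\ga\leq w(s)<\ga+\om^\be$, whence $w(sb)=\om\cdot\xi$. Appending $b$ therefore
puts the same two entries in front of the code of every $s\in L$ and preserves
the order. Take $L_\xi=\{sb:s\in L\}$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
$(A^*,\prec)$ embeds into $\om_{m+2}$.
\end{lemma}

\begin{proof}
Let $\lambda=\om_{m+1}$, fix an order embedding $e:A\to\lambda\setminus\{0\}$,
and send $a_1\dots a_p$ to
\[
\lambda^{\sigma_p}\cdot e(a_p)+\dots+\lambda^{\sigma_1}\cdot e(a_1).
\]
This is a Cantor normal form to base $\lambda$, and such forms are compared
lexicographically, exactly as the codes are. All values lie below
$\lambda^\lambda=\om^{\om_m\cdot\om_{m+1}}=\om_{m+2}$.
\end{proof}

Since $\sup_{\xi<\om_{m+1}}\om^\xi=\om_{m+2}$, the two bounds meet.

\begin{theorem}\label{thm:words}
If $m\geq1$, $A$ is a well-order of type at most $\om_{m+1}$ and $h$ maps $A$
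onto $\om_m$, then $(A^*,\prec)$ is a well-order of type $\om_{m+2}$ and $w$
maps it onto $\om_{m+1}$.\qed
\end{theorem}

\section{The order type of $(T_n[0],<)$}\label{sec:main}

Fix $n\geq1$. For $0\leq i\leq n$, let $W_i$ be the set of words in $T_n[i]$
with no letter below $i$. In particular $W_n=\{\eps\}$ and $W_0=T_n[0]$. For
$i<n$, cutting in front of each $i$ shows that the members of $W_i$ are exactly
the words
\[
iu_1\,iu_2\dots iu_p\qquad(p\geq0,\ u_1,\dots,u_p\in W_{i+1}),
\]
and that this decomposition into \textbf{blocks} is unique. We identify $W_i$
with $W_{i+1}^*$ by reading the block $iu$ as the letter $u$.

\begin{definition}\label{def:W}
Give $W_n$ the trivial order and put $w(\eps)=0$. For $i=n-1,\dots,0$, define
$\prec$ and $w$ on $W_i$ by Definition~\ref{def:code}, taking for $A$ the order
$(W_{i+1},\prec)$ and for $h$ the weight function of $W_{i+1}$.
\end{definition}

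Different sets $W_i$ share only $\eps$, so $\prec$ and $w$ need no index. For
$u\in W_{i+1}$ and $s\in W_i$ we have $w(ius)=\om^{w(u)}+w(s)$.

To compare $\prec$ with $<$, we extend it to a linear order $\sqsubset$ on all
of $T_n$. Cutting in front of the first letter below $i$, if any, writes each
member of $T_n[i]$ uniquely as $sx$ with $s\in W_i$ and $x\in T_n[i-1]$.
Starting from $T_n[-1]=\{\eps\}$, define $\sqsubset$ on $T_n[i]$ for
$i=0,\dots,n$ by
\begin{equation}\label{eq:triple}
sx\sqsubset ty\iff(w(s),x,s)\lex(w(t),y,t).
\end{equation}
The middle entries are compared by $\sqsubset$ and the last ones by $\prec$.
Only $\eps$ has weight $0$, so $T_n[i-1]$ keeps its order and is an initial
segment of $T_n[i]$. Hence we obtain a single linear order $\sqsubset$ on
$T_n$, which satisfies (T1) and (T2). On each $W_i$ it agrees with $\prec$,
because $w$ is weakly increasing.

We check the two characteristic properties of a $\vt$-function, in the form
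used by Freund \cite{FreundPC} to define a Bachmann--Howard collapse.

\begin{lemma}\label{lem:collapse}
Let $\vt_i\al,\vt_i\be\in T_n$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0ex]
\item $k_i\al\sqsubset\vt_i\al$.
\item If $\al\sqsubset\be$ and $k_i\al\sqsubset\vt_i\be$, then
$\vt_i\al\sqsubset\vt_i\be$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\al=usx$ and $\be=vty$ with $u,v\in W_{i+1}$, $s,t\in W_i$ and
$x,y\in T_n[i-1]$. Then $k_i\al=sx$, $\vt_i\al=(ius)x$ and $\vt_i\be=(ivt)y$.
Put $\rho=\om^{w(u)}$.

(a) We have $w(s)\leq w(ius)$, and $s\prec ius$ by Lemma~\ref{lem:prepend}(a).
Now apply \eqref{eq:triple}.

(b) We must show
\begin{equation}\label{eq:goal}
(\rho+w(s),\,x,\,ius)\lex(w(ivt),\,y,\,ivt).
\end{equation}
By \eqref{eq:triple} at level $i+1$, the assumption $\al\sqsubset\be$ reads
$(w(u),sx,u)\lex(w(v),ty,v)$. This leaves two cases.

\emph{Case 1: $w(u)=w(v)$.} Then $w(ivt)=\rho+w(t)$. Expanding the comparison
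of $sx$ and $ty$ by \eqref{eq:triple} gives
\[
(w(s),x,s,u)\lex(w(t),y,t,v).
\]
If the first two entries decide this inequality, they decide \eqref{eq:goal} in
the same way. Otherwise the first two entries agree in \eqref{eq:goal} too, and
Lemma~\ref{lem:prepend}(b) gives $ius\prec ivt$.

\emph{Case 2: $w(u)<w(v)$.} Then $w(ivt)=\rho+w(ivt)$. The assumption
$k_i\al\sqsubset\vt_i\be$ reads
\[
(w(s),x,s)\lex(w(ivt),y,ivt).
\]
Again the first two entries compare just as in \eqref{eq:goal}. If they agree,
then $s\prec ivt$, and Lemma~\ref{lem:prepend}(c) gives $ius\prec ivt$.
\end{proof}

\begin{lemma}\label{lem:same}
The relations $<$ and $\sqsubset$ coincide on $T_n$. In particular,
$(T_n[0],<)=(W_0,\prec)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:collapse}, $\sqsubset$ also satisfies (T3) and (T4), so it
contains $<$. We prove the converse by induction on the total length of the two
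terms. By (T1) and (T2), only the case $\vt_i\al\sqsubset\vt_i\be$ needs an
argument. If $\al\sqsubset\be$, note that
$k_i\al\sqsubset\vt_i\al\sqsubset\vt_i\be$, and use the induction hypothesis
and (T3). If $\be\sqsubset\al$, then $\vt_i\al\sqsubseteq k_i\be$, since
otherwise Lemma~\ref{lem:collapse}(b) would give $\vt_i\be\sqsubset\vt_i\al$.
Now use the induction hypothesis and (T4).
\end{proof}

\begin{theorem}[Rathjen--Van der Meeren--Weiermann \cite{RVW}]\label{thm:main}
$(T_n[0],<)$ is a well-order. Its order type is $\om$ for $n=1$ and $\om_{n+1}$
for $n\geq2$.
\end{theorem}

\begin{proof}
On $W_{n-1}$ the weight is the length, so $W_{n-1}$ has type $\om\leq\om_2$ and
$w$ maps it onto $\om_1$. Successive applications of Theorem~\ref{thm:words}
show, for $2\leq m\leq n$, that $W_{n-m}$ is a well-order of type $\om_{m+1}$
which $w$ maps onto $\om_m$. Apply Lemma~\ref{lem:same} to $W_0$.
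\end{proof}

\section{Maximal linear extensions of gap-sequences}\label{sec:max}

The following decomposition goes back to Sch\"utte and Simpson \cite{SS}.

\begin{lemma}\label{lem:gap}
For $i<n$, the order $\gap$ on $W_i=W_{i+1}^*$ is the Higman ordering over
$(W_{i+1},\gap)$.
\end{lemma}

\begin{proof}
A gap-embedding cannot skip an $i$ on its way to a larger letter. So it sends
each block $iu$ into a single block $iv$, first letter to first letter, and
restricts to a gap-embedding of $u$ into $v$. Distinct blocks go to distinct
blocks, in order. Conversely, such embeddings of blocks combine to a
gap-embedding, because any letter of a word in $W_i$ may be skipped on the way
to an $i$.
\end{proof}

\begin{lemma}\label{lem:extends}
If the map $h$ in Definition~\ref{def:code} is weakly increasing, then
$s\leq^*t$ implies $s\preceq t$.
\end{lemma}

\begin{proof}
We use induction on the total length. The empty word is least, so consider
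$as\leq^*bt$. If $as\leq^*t$, then $as\preceq t\prec bt$. Otherwise $a\leq b$
and $s\leq^*t$, so $s\preceq t\prec bt$. Then $as\preceq bt$ follows from
Lemma~\ref{lem:prepend}(b) if $h(a)=h(b)$, and from Lemma~\ref{lem:prepend}(c)
if $h(a)<h(b)$.
\end{proof}

\begin{corollary}\label{cor:max}
The order $(\Sb_n[0],\gap)$ has maximal order type $\om_{2n-1}$. It is extended
by $(T_n[0],<)$, and this extension is maximal if and only if $n\leq2$.
\end{corollary}

\begin{proof}
As $(W_{n-1},\gap)$ is a chain of type $\om$, the first claim follows from
Lemma~\ref{lem:gap} and $n-1$ applications of Theorem~\ref{thm:higman}. By
Lemmas~\ref{lem:gap} and~\ref{lem:extends} and downward induction on $i$, the
order $\preceq$ extends $\gap$ on $W_i$. Now use Lemma~\ref{lem:same} and
Theorem~\ref{thm:main}.
\end{proof}

In \cite{RVW} the main theorem is also written as an equation, in which a term
stands for the order type of its predecessors in $T$.

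\begin{corollary}
$\vt_0\vt_1\dots\vt_{n-1}\Omega_n=\om_{n+1}$ for $n\geq2$.
\end{corollary}

\begin{proof}
The term is the word $z=01\dots n$. We show that its predecessors form
$T_n[0]$. It suffices to consider $s\in T$ with $S(s)\leq0$. Work in some
$T_N[0]$ containing $s$ and $z$; weights do not depend on $N$. If
$s\in T_n[0]$, then $w(s)<\om_n=w(z)$, so $s<z$. Otherwise select an occurrence
of $n$ in $s$, the last $n-1$ before it, the last $n-2$ before that, and so on.
Since $s$ begins with $0$ and rises by at most one at each step, these letters
exist and witness $z\gap s$. Hence $z\leq s$.
\end{proof}

\section{Binary $\vartheta$-functions}

\begin{definition}
The set $OT_n$ contains $0$, with $S(0)=-1$. It contains $\ot_i\al\be$, with
$S(\ot_i\al\be)=i$, whenever $0\leq i<n$, $\al,\be\in OT_n$, $S(\al)\leq i+1$,
$S(\be)\leq i$ and all indices in $\al$ exceed $i$. Terms are compared first by
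$S$, and
\[
\ot_i\al\be<\ot_i\ga\de\iff
\begin{cases}
\be<\ot_i\ga\de&\text{if }\al<\ga,\\
\be<\de&\text{if }\al=\ga,\\
\ot_i\al\be\leq\de&\text{if }\ga<\al.
\end{cases}
\]
Put $OT_n[0]=\{\al\in OT_n:S(\al)\leq0\}$.
\end{definition}

This is the system of \cite[Section~5]{RVW}. The coefficient sets $K_i\al$ and
$K_i\ga$ that appear there in the comparison are empty for terms of $OT_n$.

\begin{theorem}[Rathjen--Van der Meeren--Weiermann \cite{RVW}]
$OT_n[0]$ has order type $\om_{2n-1}$ and is, up to isomorphism, a maximal
linear extension of $(\Sb_n[0],\gap)$.
\end{theorem}

\begin{proof}
Repeat Definition~\ref{def:W} with one change: let $h$ be the isomorphism from
the alphabet onto its order type. Call the resulting orders $\prec'$. Then
$(W_{n-1},\prec')$ has type $\om_1$, and by Theorem~\ref{thm:words} each
further step leads from a well-order of type $\om_m$ to one of type
$\om_{m+2}$. So $(W_0,\prec')$ has type $\om_{2n-1}$. It extends $\gap$ by
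Lemmas~\ref{lem:gap} and~\ref{lem:extends}, and it is maximal by
Corollary~\ref{cor:max}.

Reading $0$ as $\eps$ and $\ot_ius$ as $ius$ identifies $W_i$ with the set of
$\al\in OT_n$ that have $S(\al)\leq i$ and no index below $i$. For
$u,v\in W_{i+1}$ and $s,t\in W_i$ we have
\[
ius\prec'ivt\iff
\begin{cases}
s\prec'ivt&\text{if }u\prec'v,\\
s\prec't&\text{if }u=v,\\
ius\preceq't&\text{if }v\prec'u.
\end{cases}
\]
The first line follows from parts (a) and (c) of Lemma~\ref{lem:prepend}, and
the second from part (b). The third is obtained from the first by exchanging
the two words and negating both sides. So $\prec'$ obeys the recursion that
defines $<$, and induction on length gives $(OT_n[0],<)\cong(W_0,\prec')$.
\end{proof}

The unary and the binary system thus differ only in the choice of $h$. In the
binary system a block $iu$ is weighted according to the rank of $u$, and each
new label adds two exponentials. In the unary system it is weighted according
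to the weight of $u$, and each label after the second adds only one.

\end{document}
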